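# A Four-Thirds Power Law for the Stimulated Photocurrent of a Freely Expanding Polariton Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in the mean-field model of stimulated exciton ionization, an unconfined polariton condensate gives a photocurrent that stays superlinear far above threshold. When ionization is weak, every sufficiently bright steady state carries a current at least proportional to the 4/3 power of its emission, for any pump shape within a finite spot. For circular spots we construct steady states with this exponent and find the optimal prefactor. At still higher power the yield tends to the largest value allowed, one free electron-hole pair per two injected excitons.

A polariton condensate [1] can act on an electrical current. Myers *et al.* [2] found that the photocurrent of GaAs micropillars turns sharply upward at condensation, and a similar upturn occurs in GaN diodes at room temperature [3]. Both works, building on Ref. [4], attribute it to a stimulated collision that sends one exciton into the condensate and ionizes the other. Their calculations reproduce the onset, but give no superlinear law for the current beyond it. For uniform pumping there is none, because the exciton density is clamped [5] and the current becomes linear again. Here we solve the same model analytically at high pump power in a cavity with no lateral confinement. Repulsion then expels the polaritons from the spot at a speed that rises with the pump. This unclamps the reservoir and turns the threshold kink into a power law.

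## I. Theoretical Model

We use the stationary form of Eqs. (1)–(3) of Ref. [2] on the whole plane, with no external potential:

$$\mu\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+\alpha_Cn_C+\alpha_Rn_R+\frac{i\hbar}{2}(Rn_R+An_R^2-\gamma_C)\Big]\Psi,\tag{1}$$

$$P=(Rn_C+2An_Cn_R+\gamma_R)\,n_R,\qquad \gamma_{eh}n_{eh}=An_R^2n_C.\tag{2}$$

Here $n_C=|\Psi|^2$, $n_R\ge0$ and $n_{eh}$ are the densities of polaritons, excitons and free pairs, and the $\gamma$'s are their decay rates. The constant $R$ describes stimulated cooling and $A$ stimulated ionization. All constants are positive, except that $\alpha_R$ may vanish. A *steady state* is a nonzero solution with finite particle number and kinetic energy. The pump is $P=P_0f(\mathbf r/w)$, where $0\le f\le1$ and $f$ vanishes outside the unit disk.

The total rates of pumping, emission and pair generation are

$$W=\int P,\qquad L=\gamma_C\int n_C,\qquad J=A\int n_R^2n_C.$$

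As in Ref. [2], the photocurrent is proportional to $\int n_{eh}=J/\gamma_{eh}$. Integrating Eq. (1) against $\Psi^*$, and integrating Eq. (2), gives

$$L=\int(Rn_R+An_R^2)\,n_C,\qquad W=\gamma_R\int n_R+L+J.\tag{3}$$

Hence $J<L$ and $J<W/2$.

Two cases serve for comparison. A uniform condensate has $Rn_R+An_R^2=\gamma_C$, so $J/L$ is a constant, at most $A\gamma_C/R^2$. In any geometry, Eq. (2) gives $J\le(A/R^2)\int P^2/n_C$. A trapped condensate whose density grows in proportion to $W$ throughout the spot therefore also has a current that is at most linear in $W$.

The outflow from a finite spot, with $A=0$, has been studied numerically, in the local-density approximation and in the far field [6,7], and recently in connection with bistability and self-trapping [8]. Existence theorems are available for weak pumping in a harmonic trap [9]. We know of no earlier derivation of the high-power laws below.

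Set $c_0=(\alpha_CP_0w/m)^{1/3}$. We measure length in units of $w$, and write $\mu=mc_0^2E$, $n_C=(P_0w/c_0)\rho$ and $n_R=(c_0/Rw)\nu$. With $\rho=|\psi|^2$ and $g=\nu+\lambda\nu^2$, the model becomes

$$E\psi=-\frac{\epsilon^2}{2}\nabla^2\psi+(\rho+\epsilon b\nu)\psi+\frac{i\epsilon}{2}(g-\kappa)\psi,\tag{4}$$

$$f=(\nu+2\lambda\nu^2)\rho+\sigma\nu.\tag{5}$$

The two control parameters are

$$\epsilon=\Big(\frac{W_0}{P_0w^2}\Big)^{1/3},\quad \lambda=\Gamma(P_0w^2)^{1/3},\qquad W_0=\frac{\hbar^3}{m^2\alpha_Cw^2},\quad\Gamma=\frac{A}{R^2}\Big(\frac{\alpha_C}{mw^4}\Big)^{1/3}.$$

The combinations $b=\alpha_R/\hbar R$, $\kappa/\epsilon=\gamma_Cmw^2/\hbar$ and $\sigma/\epsilon^2=\gamma_R\alpha_Cmw^2/R\hbar^2$ depend on neither $P_0$ nor $A$. They are held fixed, with $f$, in all limits. The observables are

$$L=P_0w^2\ell,\quad J=P_0w^2\lambda M,\qquad \ell=\kappa\!\int\!\rho=\!\int\! g\rho,\quad M=\!\int\!\nu^2\rho.\tag{6}$$

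## II. Theoretical Results

**Result 1 (all steady states).** *Let $\xi=1+AP_0/R\gamma_R$. Every steady state with $L\ge W_0$ satisfies*

$$J\ \ge\ \frac{\Gamma L^{4/3}}{6.1\,(\xi^2+4b^2)}.\tag{7}$$

No symmetry or limit is assumed, so this covers ring pumps, multiple spots and states with vortices. As long as $\xi$ is of order one, the current per emitted photon must grow at least as $L^{1/3}$.

For the remaining results, let $f$ be radial and continuously differentiable on $[0,1]$, with $f(0)>0$. It may jump to zero at $r=1$. We assume that

$$q(r)=\frac1r\int_0^rf(t)\,t\,dt$$

attains its maximum $q_*$ at a single radius $r_*$. This holds for a flat-top spot and for a Gaussian cut off at any radius. Put $E_c=\frac32q_*^{2/3}$ and define $\rho_T(r)$ by

$$\rho_T+\frac{q^2}{2\rho_T^2}=E_c,\tag{8}$$

taking the larger positive root for $r<r_*$ and the smaller for $r>r_*$.

**Result 2 (the power law).** *For all sufficiently small $\epsilon$ and $\lambda$ there is a radial steady state such that, as $\epsilon,\lambda\to0$, we have $\rho\to\rho_T$ almost everywhere, $E\to E_c$, $L/W\to1$ and*

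$$J=[C_f+o(1)]\,\Gamma W^{4/3},\qquad C_f=\frac{\int f^2/\rho_T\;d^2r}{\big(\int f\,d^2r\big)^{4/3}}.\tag{9}$$

*The constant is the least possible: any sequence of radial steady states with $\epsilon\to0$, $\xi\le2$ and $L/W\to1$ has $\liminf J/\Gamma W^{4/3}\ge C_f$.*

The law holds in the range $W_0\ll W\ll\Gamma^{-3}$. It also shows that the exponent in Eq. (7) cannot be raised.

**Result 3 (full conversion).** *For any fixed device with $A>0$, and all sufficiently large $W$, there is a radial steady state with $J/W\to1/2$ as $W\to\infty$.*

Result 1 is proved in Section III, and Results 2 and 3 in the Appendices.

Equation (8) is Bernoulli's law for a flow of flux density $q$ that reaches the speed of sound at $r_*$. Such choking of an outflow from a distributed source is familiar from galactic winds [10], and sonic horizons have been observed in resonantly driven polariton fluids [11]. Here the flux is proportional to $W$ and the sound speed to $n_C^{1/2}$. In the spot, therefore, $n_C\propto W^{2/3}$ and $n_R\simeq P/Rn_C\propto W^{1/3}$, so that $n_R^2n_C\propto W^{4/3}$.

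For a flat-top spot, $q=r/2$ and $r_*=1$. With $\rho_T=2^{-2/3}t$, Eq. (8) reads $r^2=t^2(3-2t)$ for $1\le t\le3/2$. Thus

$$\int f^2/\rho_T\;d^2r=2^{2/3}\pi\int_1^{3/2}6(t-1)\,dt=\tfrac34\,2^{2/3}\pi,$$

and $C_f=\frac34(4/\pi)^{1/3}\approx0.81$. In terms of the sound speed $c_*=(\alpha_CW/2\pi mw)^{1/3}$ at the rim,

$$\frac JW\simeq\frac{3A}{2R^2}\,\frac{c_*}{w},\qquad\mu\simeq\frac32mc_*^2.\tag{10}$$

The current per emitted photon exceeds its clamped value by the factor $3c_*/2w\gamma_C$, which is independent of $A$. The parameters of Ref. [2], with $w=10\ \mu$m, give $W_0\approx60$ ps$^{-1}$ and $b\approx0.07$. At $W=10^5$ ps$^{-1}$ one has $\epsilon\approx0.12$ and $\xi-1\approx3\times10^{-10}$. The leading-order formulas (10) then give a blueshift near 1 meV and an enhancement of about 56.

## III. Proof of the Lower Bound

The quantity $M$, which fixes the photocurrent, also controls the squared norm of the reservoir term $F=(b\nu+ig/2)\psi$ in Eq. (4). We treat $F$ as the source of an outgoing wave and use the multiplier method of Morawetz and of Perthame and Vega [12].

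Let $N=\int_{r<1}\rho$ and $\zeta^2=\xi^2+4b^2$. Equation (5) gives $\nu\le f/\sigma$, and hence $g\le\xi\nu$. Therefore

$$4\int|F|^2\le\zeta^2M,\qquad \ell^2\le\zeta^2NM,\tag{11}$$

the second by the Cauchy–Schwarz inequality.

Since $\nu$ is bounded, $\psi$ has square-integrable second derivatives and vanishes at infinity. Integrating Eq. (4) against $\psi^*$ shows that $E>0$ and $\epsilon^2\int|\nabla\psi|^2\le2E\int\rho$. Also,

$$\tfrac14\epsilon^2\nabla^2\rho=\tfrac12\epsilon^2|\nabla\psi|^2+(\rho+\epsilon b\nu-E)\rho.$$

The maximum principle gives $\rho\le E$, so $N\le\pi E$.

Put $s=(1+r^2)^{1/2}$, $\mathbf X=\mathbf r/s$ and $\chi=1/(2s)$. Multiply Eq. (4) by $4(\mathbf X\cdot\nabla\psi^*+\chi\psi^*)$, take the real part and integrate by parts:

$$\begin{aligned}&\epsilon^2\!\int\!\big[2\,\partial_iX_k\,\partial_i\psi\,\partial_k\psi^*-(\nabla\!\cdot\!\mathbf X-2\chi)|\nabla\psi|^2-\rho\nabla^2\chi\big]\\&\quad+\int\!\big[2E(\nabla\!\cdot\!\mathbf X-2\chi)\rho+(4\chi-\nabla\!\cdot\!\mathbf X)\rho^2+4\epsilon b\chi\nu\rho\big]\\&=\epsilon\,\mathrm{Re}\!\int(2i\kappa\psi-4F)\,\mathbf X\cdot\nabla\psi^*.\end{aligned}$$

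The symmetric matrix $\partial_iX_k$ has eigenvalues $s^{-1}$ and $s^{-3}$. It follows that $\nabla\cdot\mathbf X-2\chi=s^{-3}$ and $4\chi-\nabla\cdot\mathbf X\ge0$. Moreover $\nabla^2\chi=(r^2-2)/(2s^5)\le s^{-3}/2$. The left side is therefore at least

$$\int s^{-3}\big[\epsilon^2|\nabla\psi|^2+(2E-\epsilon^2/2)\rho\big].$$

On the right, the $\kappa$ term is at most $2\sqrt{2E}\,\ell$. For the other term we use

$$4\epsilon|F||\mathbf X||\nabla\psi|\le\epsilon^2s^{-3}|\nabla\psi|^2+4r^2s|F|^2.$$

Since $F$ vanishes for $r>1$, we obtain

$$(2E-\epsilon^2/2)\int s^{-3}\rho\le4\sqrt2\int|F|^2+2\sqrt{2E}\,\ell.$$

Suppose $E\ge\epsilon^2/2$. Using $s^3\le2\sqrt2$ in the disk, together with Eq. (11),

$$EN\le4\zeta^2M+8\zeta\sqrt{M\,EN}.$$

Solving this quadratic inequality gives

$$EN\le(4+\sqrt{20})^2\zeta^2M<72\,\zeta^2M.\tag{12}$$

Now $N^2\le\pi EN$, so $\ell^4\le\zeta^4N^2M^2\le72\pi\zeta^6M^3$. Thus $M\ge\ell^{4/3}/(6.1\zeta^2)$.

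If instead $E<\epsilon^2/2$, then $N\le\pi\epsilon^2/2$. The hypothesis $L\ge W_0$ means $\ell\ge\epsilon^3$, so Eq. (11) gives the stronger bound $M\ge2\ell^{4/3}/(\pi\zeta^2)$. In both cases Eq. (6) yields Eq. (7). ∎

## IV. Conclusions

In the model of Ref. [2], the superlinear photocurrent need not be limited to the neighborhood of the threshold. A freely expanding condensate gives $J\propto W^{4/3}$, with a blueshift proportional to $W^{2/3}$. At higher power it can approach the limit $J=W/2$, however small $A$ is. Equation (7) relates two measured signals, so its exponent can be tested without knowing the pump absorption.

These results concern steady states of the mean-field equations. We have not proved that the states of Results 2 and 3 are dynamically stable, although Result 1 applies to whichever steady state is reached. The model also omits the ordinary background photocurrent and the saturation of the external circuit. Both must be separated out in an experiment, since the total current was linear or sublinear when emission was localized at the pump spot in Refs. [2,13]. A test calls for a single-frequency condensate with $L\gg W_0$, in a sample from whose edges polaritons do not return.

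## Appendix A: The Supersonic Outflow

We treat both limits together. Let $\epsilon\to0$ with either $\lambda\to0$, for which we set $\theta=1$, or $\lambda\to\infty$, for which $\theta=1/2$. In the Appendices, $q$, $E_c$ and $\rho_T$ are defined with $\theta f$ in place of $f$. The letters $c$ and $C$ denote positive constants independent of $\epsilon$ and $\lambda$.

Equation (5) determines $\nu(r,\rho)$. For $\rho$ in a compact subset of $(0,\infty)$, its first derivatives are bounded on either side of $r=1$, and

$$g=\theta f/\rho+o(1),\qquad\nu=(2\theta-1)f/\rho+o(1).\tag{A1}$$

If $\rho$ is only bounded above, we still have $\nu\rho\le f$ and $g\rho\le\theta f+o(1)$. For $\lambda\to\infty$ these limits follow from $2g\rho=f+\nu\rho-\sigma\nu$ and $\nu^2\rho\le f/(2\lambda)$.

For radial $\psi=ue^{i\varphi/\epsilon}$, put $v=\varphi'$, $j=\rho v$ and $Q=rj$. Equation (4) becomes

$$\frac{\epsilon^2}{2r}(ru')'=\Phi(r,u)\equiv\Big(u^2+\frac{j^2}{2u^4}+\epsilon b\nu-E\Big)u,\qquad Q'=r(g-\kappa)\rho.\tag{A2}$$

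When $0<j<j_c(E)\equiv(2E/3)^{3/2}$, the equation $\rho+j^2/(2\rho^2)=E$ has two positive roots, $\rho_-<j^{2/3}<\rho_+$.

Let $k=k_1+ik_2=(2E+i\epsilon\kappa)^{1/2}$ with $k_1,k_2>0$, and let $\hat\kappa=\kappa/k_1$. By standard asymptotic integration, the decaying solutions behave as $r^{1/2}\psi\sim\text{const}\cdot e^{ikr/\epsilon}$. Up to a phase they are labeled by $E$ and by $B=\lim_{r\to\infty}Qe^{\hat\kappa r}>0$, and they depend continuously on these labels. We follow them inward from infinity.

**Lemma 1.** *Let $E\to\bar E>0$ and $B\to\bar B$, and put $\bar j(r)=q(r)+[\bar B-q(1)]/r$. Suppose $0<\bar j<j_c(\bar E)$ on $[r_0,\infty)$, where $r_0>0$. Then the solution extends to $r_0$. On compact subsets of $[r_0,\infty)$, uniformly, $j\to\bar j$, $\rho\to\rho_-(\bar j,\bar E)$ and $\epsilon u'\to0$.*

*Proof.* Define $y$ by $v+i(y+k_2)=-i\epsilon[\ln(r^{1/2}\psi)]'$, and set $h=\epsilon^2/(4r^2)$. Equation (4) gives exactly

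$$\begin{aligned}\epsilon v'&=2v^2\partial_yK+\epsilon[\hat\kappa(v-k_1)+g],\\ \epsilon y'&=-2v^2\partial_vK+\epsilon[\hat\kappa y-2b\nu],\end{aligned}\qquad K=\frac{(v-k_1)^2+y^2+h}{2v}-\frac{j}{2v^2}.\tag{A3}$$

For $0\le j<j_c$, $K$ has a nondegenerate local minimum at $y=0$, $v=v_0$, where $v_0$ is the largest root of $v_0^2+2j/v_0=k_1^2+h$. Put $p=v-v_0$ and $\Lambda=K-K(v_0,0)$. We work in a small fixed neighborhood of this minimum. There, $\Lambda$ and $(p\partial_p+y\partial_y)\Lambda$ are both comparable to $p^2+y^2$. The terms of order $1/\epsilon$ cancel in $\Lambda'$, leaving

$$\Lambda'=\hat\kappa(p\partial_p+y\partial_y)\Lambda+a_1\partial_p\Lambda+a_2\partial_y\Lambda+O\big((|j'|+|h'|)\Lambda\big),\tag{A4}$$

with $a_1=g-v_0'+\hat\kappa(v_0-k_1)$ and $a_2=-2b\nu$.

Consider first the far region, where $r>1$ and $j$ is below a small constant. There $g=\nu=0$, both $j$ and $h$ decrease, and $v_0-k_1=O(j+h)$. Hence, where $\Lambda>0$,

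$$(\sqrt\Lambda)'\ge c\kappa\sqrt\Lambda-C(|j'|+|h'|)-C\kappa(j+h).$$

For a large constant $C_1$, the function $Z=\sqrt\Lambda-C_1(j+h)$ then obeys $Z'\ge c\kappa Z$. It vanishes at infinity, so $Z\le0$. The solution thus stays in the neighborhood, and $|v-k_1|+|y|\le C(j+h)$.

Because $(\ln Q)'=-\kappa/v$ and $\kappa j\le C|j'|$, it follows that

$$|\ln(Qe^{\hat\kappa r}/B)|\le C(j+\epsilon).$$

Therefore $j\le C/r$, and the far region contains $[r_2,\infty)$ for any large fixed $r_2$. Evaluating the last inequality at $r=\kappa^{-1/2}$, and using $(\ln Q)'=O(\kappa)$, gives

$$Q(r_2)/B\to1.\tag{A5}$$

Equation (A5) also holds if we know that $Q(1)$, rather than $B$, is bounded, since then $j\le Q(1)/r$.

Now consider $[r_0,r_2]$. While the solution stays in the neighborhood and $j$ stays near $\bar j$, Eqs. (A1) and (A2) give $j=\bar j+o(1)$ and $j'=\bar j'+o(1)$. So $v_0\to\bar v(r)$, and

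$$a_i=\bar a_i(r)+O(f\sqrt\Lambda)+o(1),$$

where the $\bar a_i$ are fixed piecewise $C^1$ functions of size $O(r^{-2})$. By Eq. (A3),

$$\bar a_1\partial_p\Lambda+\bar a_2\partial_y\Lambda=\frac{\epsilon(\bar a_2v'-\bar a_1y')}{2\bar v^2}+O(\Lambda/r^2)+o(1).$$

The first term on the right integrates by parts to $O(\epsilon)$. Equation (A4) now gives

$$\Lambda(r)\le\Lambda(r_2)+o(1)+C\int_r^{r_2}\Lambda(t)\,t^{-2}dt,$$

with $C$ independent of $r_2$. By Gronwall's inequality, $\Lambda\le C/r_2^2+o(1)$. For large $r_2$ the solution therefore stays in the neighborhood down to $r_0$. Since $r_2$ is arbitrary, $\Lambda\to0$. ∎

**Lemma 2.** *Let $u$ solve Eq. (A2) and be uniformly bounded near a fixed $r>0$. Then there are points tending to $r$ at which $u\ge u(r)$ and $\Phi\le o(1)$. There are also points tending to $r$ at which $u\le u(r)$ and $\Phi\ge-o(1)$.*

*Proof.* Maximize $u(t)-(t-r)^2/\epsilon$, or minimize $u(t)+(t-r)^2/\epsilon$. The extremum lies within $O(\sqrt\epsilon)$ of $r$. The derivative tests there, inserted in Eq. (A2), give the claim. At $t=1$ one uses one-sided second derivatives. ∎

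## Appendix B: Construction of the Transonic State

We use two-parameter topological shooting, in the manner of McLeod and Serrin [14].

The function $r^2(q_*^2-q^2)$ is positive on $(0,r_*)$ and vanishes at $r_*$. We can therefore choose an interval $I=[r_1-\eta,r_1+\eta]\subset(r_*/2,r_*)$, as close to $r_*$ as we wish, on which

$$[r^2(q_*^2-q^2)]'<0.\tag{B1}$$

Fix a small $\delta>0$, depending on $I$, and consider the rectangle

$$|E-E_c|\le\delta,\qquad|B-q(1)|\le\delta^2.$$

By compactness, Lemma 1 applies uniformly on this rectangle for $r\ge2$.

Put $u_s=q_*^{1/3}$ and $u_M=(E_c+2)^{1/2}$. Continue each solution inward from $r=2$, and *stop* it if $u$ reaches $u_M$. For $r<r_1-\eta$, temporarily replace $j$ in $\Phi$ by the nearest point of $[q-\delta,q+\delta]$. Then $\Phi(r,u_M)>0$ everywhere.

**Bounds before the stop.** On $[r_1-\eta,2]$, the inequality $g\rho\le\theta f+o(1)$ gives $j\ge q-\delta^2/r-o(1)\ge c$ and $|j'|\le C$. The quantity $\Pi=\epsilon^2u'^2+j^2/u^2-u^4+2Eu^2$ satisfies

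$$\Pi'=-2\epsilon^2u'^2/r+2jj'/u^2+4\epsilon b\nu uu'.$$

Since $\nu u\le1/u$, we have $|\Pi'|\le C(\Pi+C)$. Gronwall's inequality gives

$$u\ge u_m>0,\qquad\epsilon|u'|\le C,\tag{B2}$$

with $u_m$ independent of $I$ and $\delta$. By Eq. (A1), $j$ and $j'$ differ from $q$ and $q'$ by $O(\delta^2)+o(1)$.

It follows that $\Phi(r,u_s)\le-c$ for $r\le r_1+\eta$. After decreasing $u_m$ if necessary, $\Phi(r,\cdot)$ has exactly two zeros $u_-<u_s<u_+$ in $[u_m,u_M]$ for $r\in I$. They are simple, their $r$-derivatives are bounded, and $\Phi<0$ between them.

**Trapping.** We claim that a solution which reaches $r_1$ with $u(r_1)=u_s$ has $u<u_s$ somewhere in $(r_1-\eta,r_1)$ before any stop. If $u'(r_1)\ge0$, this follows at once from $\Phi(r_1,u_s)<0$. Otherwise, define

$$D=\tfrac14\epsilon^2u'^2+\int_u^{u_+}\Phi(r,t)\,dt.$$

Equation (A2) gives $(r^2D)'=\int_u^{u_+}\partial_r(r^2\Phi)\,dt$. Since $t^2+j_c^2/(2t^4)\ge E$, Eq. (B1) implies

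$$\partial_r(r^2\Phi)\ge-\frac{[r^2(j_c^2-j^2)]'}{2t^3}-C\epsilon\ge c$$

on $I$. Thus $(r^2D)'\ge c(u_+-u)$ whenever $u\le u_+$. By Eq. (B2), $u_+-u\ge c$ in a layer of width $c\epsilon$ on each side of $r_1$. So $r^2D$ increases by at least $c\epsilon$ across each layer.

Suppose $D(r_1)\ge0$, and follow the solution outward. While $u_-\le u\le u_+$, we have $\epsilon^2u'^2/4=D+|\int_u^{u_+}\Phi\,dt|\ge c\epsilon$. So $u$ first falls to $u_-$. It remains below $u_-$ for a distance $O(\epsilon)$: there $ru'$ increases, $|u'|\ge c/\epsilon$ near $u_-$, and $(ru')'\ge c/\epsilon^2$ farther down. It then climbs through $u_+$ with $u'\ge c\epsilon^{-1/2}$. Above $u_+$, $ru'$ increases again, so $u$ reaches $u_M$ within $O(\sqrt\epsilon)$ of $r_1$. The solution would then have been stopped before reaching $r_1$, a contradiction.

Hence $D(r_1)<0$. Going inward in $I$, $D$ stays negative, so $u<u_+$, and $D\le-c\epsilon$ beyond the layer. If $u\ge u_s$ throughout, then $D\ge-C(u_+-u)^2$ forces $u_+-u\ge c\sqrt\epsilon$, and so $\Phi\le-c\sqrt\epsilon$. Then $(ru')'\le-c\epsilon^{-3/2}$ over a length $\eta/2$, contradicting Eq. (B2). The claim is proved.

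**Shooting.** Let $S_-$ be the set of $(E,B)$ for which $u<u_s$ at some $r<r_1$ before any stop. It is open in the rectangle. By the claim and $\Phi(r,u_s)<0$, it contains every solution with $u\le u_s$ at some $r\le r_1$ before any stop.

Let $S_+$ be the set of stopped solutions not in $S_-$. Such a solution crosses $u_M$, because $\Phi(r,u_M)>0$. It is also strictly above $u_s$ at every $r\le r_1$ up to the stop. So $S_+$ is open as well.

The side $E=E_c+\delta$ lies in $S_-$, because Lemma 1 applies with $r_0=r_1$ and gives $\rho(r_1)\to\rho_-<u_s^2$. The side $E=E_c-\delta$ lies in $S_+$. Indeed, a solution on this side that reached $r_1$ would have $j\ge j_c+c$, and hence $\Phi\ge c$, on a fixed interval near $r_*$. This contradicts Eq. (B2).

If two disjoint open subsets of a rectangle contain opposite sides, their complement contains a connected set joining the other two sides. On this set, the solution exists for all $r>0$ and satisfies $u_s<u<u_M$ on $(0,r_1]$. By Eqs. (A1) and (A2),

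$$Q(0^+)=B-q(1)+o(1).$$

This quantity is continuous on the set, by dominated convergence, and has opposite signs at its two ends. It therefore vanishes somewhere.

At that point $j=r^{-1}\int_0^r(g-\kappa)\rho\,t\,dt=q+o(1)$ uniformly on $(0,2]$, so the temporary replacement of $j$ has no effect. Since $u$ and $\Phi$ are bounded, $u'=O(r)$ at the origin. We have obtained a regular, decaying solution of Eqs. (4) and (5).

**The limit.** For fixed $0<r<r_1$, the only zero of $\Phi$ in $[u_s,u_M]$ is the upper one. Lemma 2 then gives $\rho=\rho_+(q,E)+o(1)$. For fixed $r>r_*$ and small enough $\delta$, Lemma 1 gives $\rho=\rho_-(q,E)+o(1)$.

Let $I$ approach $r_*$ and $\delta\to0$ sufficiently slowly as the limit in $\epsilon$ and $\lambda$ is taken. Then $E\to E_c$ and $\rho\to\rho_T$ almost everywhere. On the disk, $\rho$ stays between fixed positive constants, so dominated convergence applies.

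For $\lambda\to0$, Eq. (A1) gives $\ell\to\int f$ and $M\to\int f^2/\rho_T$. With Eq. (6), this is Eq. (9). For $\lambda\to\infty$, we have $\nu\to0$, so Eq. (5) gives $2\lambda M\to\int f$. This is Result 3. ∎

## Appendix C: Optimality of the Prefactor

Take radial steady states with $\epsilon\to0$, $\xi\le2$ and $\ell\to\int f$. Then $\lambda\le\sigma\to0$. We must show that $\liminf M\ge\int f^2/\rho_T$, so we may assume that $M$ is bounded.

Equation (11) gives $N\ge c$. By $N\le\pi E$ and Eq. (12), $E$ lies between positive constants. Pass to a subsequence with $E\to\bar E$.

Since $g\rho\le f$ and the integrals converge, $g\rho\to f$ in $L^1$. As $\lambda M\to0$, also $\nu\rho\to f$ in $L^1$. Because $\rho\le E$, Eq. (A2) gives $j\to q$ locally uniformly for $r>0$. Equation (A5) then gives $B\to q(1)$.

Lemma 2 at $r_*$ shows that $\bar E\ge E_c$, since otherwise $\Phi\ge c$ near $r_*$ for every value of $u$. If $\bar E>E_c$, Lemma 1 applies for every $r_0>0$ and gives $\rho\to\rho_-(q,\bar E)\le\rho_T$. If $\bar E=E_c$, Lemma 1 gives $\rho\to\rho_T$ for $r>r_*$, and Lemma 2 gives $\limsup\rho\le\rho_T$ for $0<r<r_*$.

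In both cases $\limsup\rho\le\rho_T$ almost everywhere. Finally, integrate the inequality

$$\nu^2\rho\ge2\nu\rho\,\frac{f}{\rho_T}-\rho\,\frac{f^2}{\rho_T^2}$$

over the disk. The first term on the right tends to $2\int f^2/\rho_T$. Since $\rho$ is bounded, Fatou's lemma shows that the upper limit of $\int\rho f^2/\rho_T^2$ is at most $\int f^2/\rho_T$. This completes the proof of Result 2. ∎
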